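\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Packing Plane Spanning Trees:\\ More Than a Third, Less Than a Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for an absolute constant $c>0$ and all large $n$, the complete geometric graph on any $n$ points in general position contains $(1/3+c)n$ edge-disjoint plane spanning trees. The previous best bound was $\lfloor n/3\rfloor$. We also construct sets of $n$ points that admit at most $39n/80+3/2$ such trees. Hence the conjectured value $n/2$, recently shown to be off by at least one, is not even asymptotically correct.
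\end{abstract}

\section{Introduction}

A \emph{geometric graph} is a graph drawn in the plane with straight-line edges. It is \emph{plane} if no two edges cross. For a set $P$ of $n$ points in general position (no three collinear), $K(P)$ denotes the complete geometric graph on $P$. A \emph{packing} is a family of pairwise edge-disjoint subgraphs of $K(P)$. By counting edges, a packing contains at most $\lfloor n/2\rfloor$ spanning trees. We ask how close to this number one can always get with plane spanning trees.

For points in convex position the counting bound is attained~\cite{BK}. Bose et al.~\cite{BHRW} showed that it is also attained when $P$ has a \emph{crossing family}, that is, a set of pairwise crossing edges, of size $n/2$. Aichholzer et al.~\cite{AHK} turned any crossing family of size $s$ into $s$ edge-disjoint plane spanning double stars, which gave $\Omega(\sqrt n)$ trees by a result of Aronov et al.~\cite{AEG}. Biniaz and Garc\'{\i}a~\cite{BG} obtained $\lfloor n/3\rfloor$ trees, each made of three stars arranged around a centerpoint. To our knowledge this has remained the best lower bound. Recently Gehrunger~\cite{G}, building on Pach, Rubin, and Tardos~\cite{PRT}, proved that crossing families of linear size always exist, and Orthaber and Schnider~\cite{OS} improved the constant. The resulting double stars alone number fewer than $n/3$.

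In the other direction, it was long conjectured that $\lfloor n/2\rfloor$ trees can always be packed. Obenaus and Orthaber~\cite{OO}, see also~\cite{AOO}, refuted this using the bumpy wheels of Schnider~\cite{S}. Their result lowers the upper bound by one.

In this paper we move both bounds by a linear amount. Section~\ref{pack-sec} shows that $(1/3+c)n$ plane spanning trees can always be packed, and Section~\ref{locate-sec} proves two lemmas needed there. A tree of~\cite{BG} uses up three points as star centers, while a double star uses only two. We gain by making linearly many double stars compatible with trees on almost all the other points. Section~\ref{upper-sec} gives point sets with at most $39n/80+3/2$ trees. Our constant $c$ is extremely small, and we do not determine the optimal one.

\section{Packing More Than $n/3$ Plane Spanning Trees}
\label{pack-sec}

Throughout Sections~\ref{pack-sec} and~\ref{locate-sec}, $n$ is sufficiently large. After a perturbation that preserves all crossings, no three lines spanned by $P$ meet outside $P$. Auxiliary points and lines are chosen \emph{generically}, so that they have no unforced incidences. The \emph{depth} of a point is the least number of points of $P$ in a closed halfplane containing it.

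Fix a generic origin $o$. We write $\bar p$ for the reflection of $p$ in $o$, and $H(p)$ for the closed halfplane to the left of the line directed from $o$ to $p$. We write $p\prec q$ if $q$ is interior to $H(p)$. A point is \emph{east} or \emph{west} according to its side of the vertical line through $o$. On each side $\prec$ is a linear order, to which the words \emph{before}, \emph{after}, \emph{first}, and \emph{last} refer. If $p$ is east and $q$ is west, then $p\prec q$ exactly when $pq$ passes above $o$. The closed wedge at $o$ swept counterclockwise from $p$ to $q$ is $[p,q]$, and $\nu$ is the upward direction.

\paragraph{Layouts.}
A \emph{layout} is a partition of the plane into closed polygonal \emph{cells} with disjoint interiors, each star-shaped with respect to its own point of $P$, called its \emph{hub}. A hub \emph{covers} the points in its cell. We require an order of the hubs in which each hub but the first is covered by an earlier one. Join each such hub to an earlier hub covering it, and join every other point of $P$ to a hub covering it. This gives a spanning tree. In all layouts below, every edge stays in the cell of its hub, and at most one edge meets a cell boundary other than at its endpoints. So the tree is plane.

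Two hubs of different layouts \emph{conflict} if each covers the other. The following is immediate.

\begin{observation}
\label{conflict-obs}
If no point is a hub of two layouts and no two hubs conflict, then the trees of the layouts are edge-disjoint.
\end{observation}

A hub $p$ is \emph{ordinary} if its cell lies in $H(p)$. Two ordinary hubs never conflict. The construction of~\cite{BG}, which rests on the partition of Birch~\cite{B}, reads as follows.

\begin{lemma}[\cite{BG}]
\label{triple-lem}
Let $Q$ be a set of $3k\ge 6$ points in general position. There is a generic point of depth at least $k$ with respect to $Q$. With any such point as the origin, $Q$ splits into $k$ triples with $p\prec q\prec r\prec p$. The wedges $[p,q]$, $[q,r]$, $[r,p]$ form a layout with ordinary hubs $p,q,r$.
\end{lemma}

We need two more layouts, in which one hub has a prescribed boundary line.

\begin{lemma}
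\label{west-lem}
Let $p\in P$ be east and $x,r\in P$ be west, with $r\prec p\prec x$. Let $\ell$ be a line through $x$ that passes above $o$ and below $p$. Then there is a layout with hubs $r,p,x$ in which $r$ and $p$ are ordinary, and $x$ covers no east point and no point above $\ell$.
\end{lemma}

\begin{proof}
Give $[r,p]$ to $r$, the part of $[\nu,r]$ below $\ell$ to $x$, and the rest to $p$. The first two cells are convex. In the west, $\ell$ runs above the line $op$. Hence the cell of $p$ is the union of $[p,\nu]$ and the part of $H(p)$ above $\ell$. Both are convex subsets of $H(p)$ containing $p$. Finally, $r$ covers $p$ and $p$ covers $x$.
\end{proof}

\begin{lemma}
\label{east-lem}
Let $e,w,r\in P$ satisfy $e\prec w\prec r\prec e$, with $e$ east and $w$ west. Let $\ell$ be a line through $e$ that passes below $w$, and above or through $o$. Then there is a layout with hubs $e,w,r$ such that:
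\begin{enumerate}
\item[(i)] $r$ is ordinary, $e$ covers no point below $\ell$, and $w$ covers no point above the line $ew$ and no interior point of $H(r)$.
\item[(ii)] Let $f$ be a west point. Suppose some line $\mu$ through $f$ passes above $e$ and below $w$, and some line $\lambda$ passes below $e$ and $w$ but not below $f$. Then $e$ does not cover $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give to $e$ the wedge $U$ of points above both $\ell$ and $ew$. Give to $w$ the points below $ew$ and outside $H(r)$. Give $H(r)\setminus U$ to $r$, and take closures.

The line $or$ meets the segment $ew$ in a point $q$, with $o$ between $r$ and $q$. Since $q$ is above $\ell$ and $o$ is not, $\ell$ meets the segment $oq$. So $r$ is below both $\ell$ and $ew$. Thus $r$ lies in the wedge opposite to $U$, and its cell is star-shaped. The points above $ew$ and below $\ell$ form a wedge opening to the right from $e\in H(r)$. This wedge lies in $H(r)$, because both lines meet $or$ to the left of $e$. Hence the cells cover the plane. Also $e$ covers $w$ and $w$ covers $r$. This proves (i).

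For (ii) we show that $f$ is below the line $ew$. If $f$ is horizontally between $w$ and $e$, this holds because the segment $ew$ is above $\lambda$. Otherwise $f$ is to the left of $w$, where the line $ew$ is above $\mu$.
\end{proof}

\paragraph{Sweeping a crossing family.}
A crossing family $f_1z_1,\dots,f_sz_s$ is \emph{over $o$} if every $f_i$ is west, every $z_i$ is east, and every edge passes above $o$. The line $\ell_i$ through $f_i$ and $z_i$ is a \emph{spine}, and we number the spines by increasing slope. For $i<j$,
\begin{equation}
\label{cross-eq}
f_i \text{ is above and } z_i \text{ is below } \ell_j,\qquad
f_j \text{ is below and } z_j \text{ is above } \ell_i .
\end{equation}
The $i$-th \emph{double star}, as in~\cite{BHRW,AHK}, is the layout that gives the halfplane below $\ell_i$ to $f_i$ and the halfplane above it to $z_i$.

Let $z^+$ be the last $z_i$, and let $f^-$ and $f^+$ be the first and the last $f_i$. Let $\ell_{s+1}$ be the line $oz^+$ turned slightly counterclockwise about $o$. Every $z_i$ is below $\ell_{s+1}$. Every $f_i$ is above it, since $f_i$ comes before $\bar z_i$. Sometimes we also have a line $\ell_0$ passing above $o$. View these lines as affine functions, and define $\ell_t$ for real $t$ by linear interpolation between consecutive integers. Then $o$ is below $\ell_t$ for $t<s+1$. A point on one side of $\ell_t$ is on the same side of $\ell_{\lfloor t\rfloor}$ or $\ell_{\lceil t\rceil}$.

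Suppose $x\in P$ is west, above $\ell_{s+1}$, and on or below some $\ell_i$. Let $t(x)$ be the largest $t$ with $x\in\ell_t$, and let $S(x)$ be the closed halfplane below $\ell_{t(x)}$. Suppose instead that $x$ is east, below $\ell_{s+1}$, and on or above some spine. Define $t(x)$ in the same way, and let $S(x)$ be the closed halfplane above $\ell_{t(x)}$. By~\eqref{cross-eq} we have $t(f_i)=t(z_i)=i$.

Two such points on the same side have different times, and $t(x)<t(x')$ implies $x\notin S(x')$. Together with~\eqref{cross-eq} this gives the following.

\begin{observation}
\label{sweep-obs}
Two hubs $x,x'$ with cells contained in $S(x)$ and $S(x')$ do not conflict if both are west, if both are east, or if they are $f_i$ and $z_j$.
\end{observation}

A point of $P$ is \emph{unstable} unless it is strictly above all spines or strictly below all spines. A point $y\in P$ with $y\prec f_i$ is \emph{stray} for the edge $f_iz_i$ unless $z_i\prec y$ and $y$ is above $\ell_i$.

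We now distinguish two cases, according to whether some point has depth noticeably larger than $n/3$. Each case starts with a lemma that is proved in Section~\ref{locate-sec}.

\subsection{Some point is deep}

\begin{lemma}
\label{deep-lem}
Let $0<\eps<1/6$ and $\tau=\eps/200$. There is $\gamma>0$ with the following property. Suppose some point has depth at least $(1/3+\eps)n$. Then, possibly after reflecting $P$, there are a generic origin $o$ of depth at least $d=(1+\eps)n/3$ and a crossing family over $o$ of size $s\ge\gamma n$, such that at most $\tau n$ points are unstable and each edge has at most $3\tau n$ stray points.
\end{lemma}

Take such a family. Call $y\in P$ \emph{free} if $z^+\prec y\prec f^-$ and $y$ is above all spines. Consider a point $y\prec f^-$ that is neither free nor unstable. If it is below all spines, it is stray for the edge at $f^-$. Otherwise it is east and before $z^+$, and so it is stray for the edge at $z^+$. Hence at most $7\tau n$ points $y\prec f^-$ are not free.

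Put $q=\lceil 7\tau n\rceil$. Let $P_1$ and $P_2$ be the first $q$ and the last $q$ free points in the wedge $[z^+,f^-]$. Let $V$ be a generic wedge at $o$ that lies between $P_1$ and $P_2$ and contains all other free points. It contains at least $d-22\tau n$ points of $P$. Let $\bar V$ be the opposite wedge. Each boundary line of $V$ bounds a halfplane containing $\bar V$ and at least $d$ points. Adding these two counts gives
\[
|\bar V\cap P|\ \ge\ 2d-n+|V\cap P|\ \ge\ \eps n-22\tau n\ \ge\ 2q .
\]
Rotate the plane so that $\nu$ lies in $V$, and $\bar V$ contains a set $R_1$ of $q$ west points and a set $R_2$ of $q$ east points. The family is still over $o$, and the two sides are ordered as follows:
\begin{equation}
\label{order-eq}
\text{east: } R_2,\ \bar P_2,\ \overline{f^-},\ \{z_i\},\ P_1;
\qquad
\text{west: } \bar R_2,\ P_2,\ \{f_i\},\ \overline{z^+},\ \bar P_1,\ R_1 .
\end{equation}

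Three sets of points need special treatment.
\begin{itemize}
\item $X$ is the set of west points, other than the $f_i$, that come before $f^+$ and are below some spine. Each is unstable or stray for the edge at $f^+$, so $|X|\le4\tau n$.
\item $E$ is the set of east points $y\prec f^-$, other than the $z_i$, that are not free. We have $|E|\le 7\tau n$.
\item $Y$ is the set of east points, other than the $z_i$, that come before $z^+$ and are above some spine. An east point above a spine satisfies $y\prec f^-$, so $Y\subseteq E$.
\end{itemize}
We build the following layouts, never using a point as a hub twice.
\begin{enumerate}
\item Take the $s$ double stars.
\item For each $x\in X$, apply Lemma~\ref{west-lem} with $\ell=\ell_{t(x)}$, $p\in P_1$, and $r\in R_1$.
\item For each $e\in E$ in turn, take $r\in R_2$. The \emph{candidates} are the free points outside $H(r)$ that have not been chosen yet. They are west, and some point of $P_2$ is among them. Choose the candidate $w$ for which no other candidate is below the line $ew$. Apply Lemma~\ref{east-lem} with $\ell=\ell_{t(e)}$ if $e\in Y$, and with $\ell=oe$ otherwise. Let $W$ be the set of all chosen points $w$.
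\item So far at most $34\tau n$ points are hubs. Discard at most two of the others to make their number divisible by three. With respect to the remaining points, $o$ has depth at least $d-34\tau n-2\ge n/3$. Apply Lemma~\ref{triple-lem} to them.
\end{enumerate}
The hypotheses of Lemmas~\ref{west-lem} and~\ref{east-lem} follow from~\eqref{order-eq} and the fact that free points are above every $\ell_t$.

Every hub is ordinary or belongs to one of $\{f_i\}$, $X$, $\{z_i\}$, $Y$, $W$. Observation~\ref{sweep-obs} excludes conflicts within $\{f_i\}\cup X$, within $\{z_i\}\cup Y$, and between $f_i$ and $z_j$. We check the remaining pairs.

\emph{A hub $x\in X$.} It covers no east point and no free point. Suppose it covers an ordinary hub $y$. Then $y$ is west and is below a spine or below $\ell_{s+1}$. Since $y\notin X$, it comes after $f^+$. So $x\prec y$, and $y$ does not cover $x$.

\emph{A hub $f_i$.} It covers no free point. Suppose it covers a hub $y$ that is ordinary or in $Y$. If $y\in E$, then $y$ does not cover $f_i$, by Lemma~\ref{east-lem}(ii) with $\mu=\ell_i$ and $\lambda=of^-$. If $y\notin E$, then $y$ is ordinary. In that case $y\prec f_i$ would put $y$ in $X$ if it is west, and in $E$ if it is east. So again $y$ does not cover $f_i$.

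\emph{A hub $v\in\{z_i\}\cup Y$.} It is interior to $H(r)$ for every $r\in R_2$, so no point of $W$ covers it. Suppose $v$ covers an ordinary hub $y$, so that $y$ is above $\ell_{t(v)}$. If $y$ is west, then $vy$ passes above $o$. If $y$ is east, then it is above a spine or above $\ell_{s+1}$, and since $y\notin Y$ it comes after $z^+$. In both cases $v\prec y$, so $y$ does not cover $v$.

\emph{A hub $w\in W$, in a layout with $r\in R_2$.} By its choice, $w$ covers no other free point that was still unchosen at that time. This excludes conflicts within $W$. Suppose $w$ covers an ordinary hub $y$, so that $y\in[\bar r,r]$. If $y\in[\bar r,w]$, then $y$ is west, before $f^-$, and not in $X$. It is therefore free and never chosen, a contradiction. So $y\in[w,r]$ and $w\prec y$, and $y$ does not cover $w$.

By Observation~\ref{conflict-obs} the trees are edge-disjoint. Their number is at least
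\begin{equation}
\label{deep-eq}
s+\frac{n-2s-2}{3}\ \ge\ \frac n3+\frac{\gamma n-2}{3}.
\end{equation}

\subsection{No point is deep}

\begin{lemma}
\label{shallow-lem}
There is $0<\eps<1/6$ with the following property. Suppose every point has depth less than $(1/3+\eps)n$. Then, after a suitable isometry, there are a generic origin $o$ and disjoint sets $A,B,C\subseteq P$ of a common size $m$, such that $C$ is east, $A\cup B$ is west, and
\[
c\prec a\prec b\prec c\qquad\text{for all } a\in A,\ b\in B,\ c\in C.
\]
Moreover, there are a crossing family over $o$ of size $s$, with $f_i\in A$ and $z_i\in C$, and a generic line $\ell_0$ passing above $o$ and above every $f_i$, such that:
\begin{enumerate}
\item[(a)] at most $m/3$ points of $A$ are on or below one of $\ell_0,\dots,\ell_s$;
\item[(b)] at least $m/3$ points of $C$ come after $z^+$ and are above all of $\ell_0,\dots,\ell_s$;
\item[(c)] if $k$ points of $C$ are below $\ell_0$, then $m-k+s/7\ge(1/3+\eps)n+1$.
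\end{enumerate}
\end{lemma}

The double stars use points of $A$ and $C$ only, so they leave a surplus in $B$. We spend this surplus on layouts with four hubs.

Let $X$ be the set of points of $A$, other than the $f_i$, that are below one of $\ell_0,\dots,\ell_s$. Call the points of $A\setminus(X\cup\{f_i\})$ \emph{free}. Let $P_1$ be the set in (b). Let $C'$ consist of the $z_i$ and the points of $C$ above $\ell_0$. Put $g=\lfloor s/7\rfloor$, which is large by (c), and let $B_0$ be the first $9g$ points of $B$. By (a) and (b) we have $|P_1|\ge|X|+s\ge|X|+3g$. We build the following layouts, again with distinct hubs.
\begin{enumerate}
\item Take the $s$ double stars.
\item For each $x\in X$, apply Lemma~\ref{west-lem} with $\ell=\ell_{t(x)}$, $p\in P_1$, and $r\in B\setminus B_0$.
\item Reserve $3g$ further points of $P_1$. Let $E$ be the set of points of $C'$ that are neither used nor reserved. Let $Y$ consist of those points of $E$ that come before $z^+$ and are above some spine. For each $e\in E$ in turn, take $r\in B\setminus B_0$. Choose the unchosen free point $w$ for which no other unchosen free point is below the line $ew$. Apply Lemma~\ref{east-lem} with $\ell=\ell_{t(e)}$ if $e\in Y$, and with $\ell=oe$ otherwise.
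\item Split $B_0$ into $3g$ triples by Lemma~\ref{triple-lem}, using its own origin. Pair each triple with a reserved point $h$. The cell of $h$ is $H(h)$. The complementary halfplane contains $B_0$, and we cut it into three convex cells by the wedges of the triple. One of these cells contains $h$, so this is a layout.
\item Let $A_0$ be a set of $3g$ free points that were never chosen. Split it into $g$ triples by Lemma~\ref{triple-lem}, using its own origin. Pair each triple with a point $h\in B\setminus B_0$, and form a layout as in step~4.
\end{enumerate}
Put $u=|X|+|E|$, so that $|C'|=s+u+3g$. The construction needs $s+u+3g\le m$ points of $A$ and $u+10g\le s+u+3g\le m$ points of $B$. So we never run out of points. The free points and the points of $P_1$ are above every $\ell_t$, so Lemmas~\ref{west-lem} and~\ref{east-lem} apply.

First consider two hubs in different sets among $A,B,C$. For $b\in B$, the halfplane $H(b)$ contains $C$ and misses $A$. For $c\in C$, the halfplane $H(c)$ contains $A$ and misses $B$. Also $B$ is below $\ell_1,\dots,\ell_{s+1}$. It follows that no hub in $B$ covers a point of $A$, no hub in $C$ covers a point of $B$, and no hub in $A\setminus\{f_i\}$ covers a point of $C$. This leaves only conflicts between some $f_i$ and a hub in $C$. The hubs $z_j$ are handled by Observation~\ref{sweep-obs}, and $f_i$ covers no point of $P_1$. If $f_i$ covers $e\in E$, then $e$ does not cover $f_i$, by Lemma~\ref{east-lem}(ii) with $\mu=\ell_i$ and $\lambda=\ell_0$.

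Now consider two hubs in the same set. There is no conflict within $A_0$ or within $B_0$, because these hubs are ordinary with respect to their own origin.
\begin{itemize}
\item In $A$, the hubs in $\{f_i\}\cup X$ do not conflict with each other, by Observation~\ref{sweep-obs}, and they cover no free point. A chosen point $w$ covers no point chosen later and no point of $A_0$.
\item In $B$, the hubs outside $B_0$ are ordinary and come after $B_0$. So they cover no point of $B_0$.
\item In $C$, the hubs in $\{z_i\}\cup Y$ do not conflict with each other, by Observation~\ref{sweep-obs}, and all other hubs are ordinary. If $v\in\{z_i\}\cup Y$ covers an ordinary hub $y\in C$, then $y$ is above a spine or above $\ell_{s+1}$. Since $y\notin Y$, it comes after $z^+$, so it does not cover $v$.
\end{itemize}
Hence the trees are edge-disjoint. By (c), their number is
\[
s+u+4g=|C'|+g\ \ge\ m-k+s/7-1\ \ge\ (1/3+\eps)n .
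\]

Take $\eps$ from Lemma~\ref{shallow-lem}, take the corresponding $\gamma$ from Lemma~\ref{deep-lem}, and put $c=\min\{\eps,\gamma/4\}$. Together with~\eqref{deep-eq}, we obtain our main result.

\begin{theorem}
\label{lower-thm}
There are constants $c>0$ and $n_0$ such that, for every set $P$ of $n\ge n_0$ points in the plane in general position, $K(P)$ contains at least $(1/3+c)n$ edge-disjoint plane spanning trees. Each of these trees has at most four vertices that are not leaves.
\end{theorem}

\section{Crossing Families Near the Center of a Point Set}
\label{locate-sec}

In this section we prove Lemmas~\ref{deep-lem} and~\ref{shallow-lem}. Let $F$ and $Z$ be point sets with disjoint convex hulls. Their \emph{defect} is the number of pairs within one of the sets whose line meets the convex hull of the other. We use the following two results. The first is quoted in the form given in~\cite[Lemma~2.1]{G}.

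\begin{theorem}[Pach, Rubin, and Tardos {\cite[Lemma~3.3]{PRT}}]
\label{prt-thm}
There is a constant $K_0$ with the following property. Let $0<\xi<1$ and $\delta>0$, and let $M$ be a positive integer. Every geometric graph on $n\ge K_0M\xi^{-4}\delta^{-5}$ points in general position with at least $\delta n^2$ edges has two $M$-point vertex sets with disjoint convex hulls, with defect at most $\xi M^2$, that are joined by at least $\delta M^2$ edges.
\end{theorem}

\begin{theorem}[Gehrunger~\cite{G}]
\label{geh-thm}
Let two $M$-point sets have disjoint convex hulls, defect $\Delta$, and a union in general position. After deleting at most $2\Delta$ of the $M^2$ segments between them, the rest can be partitioned into $2M-1$ crossing families.
\end{theorem}

\begin{lemma}
\label{dense-lem}
For all $\delta,\eta>0$ there is $0<\gamma(\delta,\eta)\le\delta$ such that, for large $n$, any $\delta n^2$ nonvertical edges of $K(P)$ include a crossing family of size at least $\gamma(\delta,\eta)n$ for which at most $\eta n$ points are unstable.
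\end{lemma}

\begin{proof}
Dualize the points of $P$ to lines. By the cutting lemma~\cite{CF}, the dual plane splits into $O(\eta^{-2})$ possibly unbounded triangles, each with at most $\eta n/2$ of these lines crossing its interior. No three of the lines are concurrent, so each closed triangle meets at most $\eta n$ of them. One triangle contains the duals of at least $\delta'n^2$ of the given edges, where $\delta'>0$ depends only on $\delta$ and $\eta$. A point whose dual line misses this triangle is strictly on the same side of all these edges.

Apply Theorem~\ref{prt-thm} to these edges with $\xi=\delta'/4$ and $M=\lfloor \delta'^{\,9}n/(256K_0)\rfloor$. By Theorem~\ref{geh-thm}, at least $\delta'M^2/2$ of them lie in $2M-1$ crossing families. One family contains at least $\delta'M/4$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{deep-lem}]
Take a generic point $o_0$ of depth $d_0\ge(1/3+\eps)n-2$, and let $L$ be the vertical line through it. We first show that depth changes slowly along $L$:
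\begin{quote}
If $o\in L$ is above $o_0$ and has depth at most $d_0-k$ with $k\ge1$, then at least $k^2/2$ edges cross the segment $o_0o$.
\end{quote}
A halfplane that is bounded by a line through $o$ and realizes the depth of $o$ must miss $o_0$. Let $Q$ be the set of points of $P$ outside it, that is, below that line. Every closed halfplane containing $o_0$ contains at least $k$ points of $Q$. Rotate a line about $o_0$, letting its slope increase from $-\infty$ to $\infty$. The east points of $Q$, of which there are at least $k$, leave its upper side one by one. When the $i$-th last of them has just left, at least $k-i+1$ west points of $Q$ are on the upper side. Each of these forms with it an edge crossing $o_0o$. Summing over $i\le k$ proves the claim.

Put $J=\lceil100\eps^{-2}\tau^{-3}\rceil$ and $N=\lfloor\eps^2n^2/(8J)\rfloor$. By the claim, at least $d_0^2/2\ge JN$ edges cross $L$ above $o_0$. Going up from $o_0$, take $J$ consecutive segments of $L$ with generic endpoints, each crossed by exactly $N$ edges. By the claim again, all their points have depth at least $d_0-\eps n/2-1\ge d$.

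Call $p\in P$ \emph{heavy} for a segment if more than $\tau n$ of the lines joining $p$ to other points of $P$ meet it. A point is heavy for fewer than $1/\tau$ segments. So some segment $\sigma$ has at most $n/(\tau J)$ heavy points. Let $o$ be its lower endpoint.

Call an edge crossing $\sigma$ \emph{good} if its endpoints can be named $z$ and $f$ so that $z$ is not heavy and at most $\tau n$ edges at $f$ cross $\sigma$ below it. Every edge without a heavy endpoint is good. At a heavy point, the lowest $\tau$-fraction of its edges crossing $\sigma$ are good, except for those with two heavy endpoints. There are at most $n^2/(\tau J)^2$ edges with two heavy endpoints. So the number of good edges is at least
\[
\tau N-3n^2/(\tau J)^2\ \ge\ \tau N/2 .
\]
After a reflection in $L$ if necessary, at least half of them have $z$ east.

Let $y\ne z$ be stray for such an edge $fz$. There are three possibilities. The point $y$ may lie in the triangle $ozf$. It may come before $z$ and lie above the line $fz$. In these two cases the line $zy$ meets $\sigma$. Otherwise $y$ is east, comes before $z$, and lies below the line $fz$; then the edge $fy$ crosses $\sigma$ below $fz$. So $fz$ has at most $2\tau n+1\le3\tau n$ stray points. Now apply Lemma~\ref{dense-lem} to these edges with $\eta=\tau$.
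\end{proof}

\begin{proof}[Proof of Lemma~\ref{shallow-lem}]
Put $\alpha_1=1/400$, and for $j=1,\dots,1000$ put
\[
\gamma_j=\gamma(\alpha_j/200,\,1/200),\qquad \alpha_{j+1}=\gamma_j/50 .
\]
The $\gamma_j$ decrease. Let $\eps=\gamma_{1000}/100$.

\emph{The sets $A,B,C$.} Since no point is deep, the convex hulls of the subsets of $P$ with more than $(2/3-\eps)n$ points have no common point. Write each hull as an intersection of finitely many halfplanes and apply Helly's theorem. We get three open halfplanes that cover the plane, each containing fewer than $(1/3+\eps)n$ points. No two of them cover the plane. Hence they can be written as $\{h_i>0\}$, for affine functions whose gradients span the plane and whose sum $h_1+h_2+h_3$ is a positive constant.

Choose a generic point $o$ at which all $h_i$ are positive. The smaller halfplanes $\{h_i>h_i(o)\}$ still cover $P$. So each of them contains more than $(1/3-2\eps)n$ points that lie in neither of the other two. These three sets occupy alternate sectors of three lines through $o$. Select from them subsets $C,A,B$, in counterclockwise order, of a common even size $m\ge(1/3-2\eps)n-2$. Make the line separating $C$ from $A\cup B$ vertical, with $C$ east. Then $c\prec a\prec b\prec c$ for all $a\in A$, $b\in B$, $c\in C$.

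\emph{A scale.} The \emph{level} of a line missing $o$ is the number of points of $C$ strictly on the same side of it as $o$. The intervals $\bigl[\lfloor\gamma_jn/20\rfloor,\,2\lfloor\alpha_jn\rfloor\bigr]$ are pairwise disjoint. Fewer than $m^2$ lines join two points of $A$ or two points of $B$. So there is a $j$ for which at most $m^2/1000$ of these lines have their level in the $j$-th interval. Call these lines \emph{exceptional}, and write the interval as $[k_0,2K]$. Note that $k_0\le K/2$ and $K\le m/100$.

\emph{Low points in the first half of $C$.} From a point $v\in A\cup B$, the lines to the points of $C$ have levels $0,1,\dots,m-1$. This orders $C$ from low to high as seen from $v$. Let $C_1$ and $C_2$ be the first and the second half of $C$ in the order $\prec$. We claim that, possibly after a reflection,
\begin{equation}
\label{low-eq}
\text{for each $f\in A$, at least $K$ of the $2K$ lowest points seen from $f$ lie in $C_1$.}
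\end{equation}
Suppose that for each $b\in B$, at least $K$ of the $2K$ lowest points seen from $b$ lie in $C_2$. Then reflect in the horizontal line through $o$ and exchange the names of $A$ and $B$. This gives~\eqref{low-eq}.

Otherwise, for some $b\in B$, a set $Z\subseteq C_1$ of $K$ points is among the $2K$ lowest points seen from $b$. Given $f\in A$, let $z$ be the highest point of $Z$ as seen from $f$. A point of $C_2$ that is lower than $z$ from $f$ lies in the triangle $ozf$. Since $o$ is inside the triangle $bzf$, such a point is also lower than $z$ from $b$. So there are at most $K$ such points. As seen from $f$, the $K$ lowest points of $C_1$ are no higher than $z$. Hence they are among the $2K$ lowest points of $C$. This proves~\eqref{low-eq}.

\emph{The line $\ell_0$.} For each slope $\theta$, let $\lambda_\theta$ be the line of slope $\theta$ through the $(k_0+1)$-st lowest point of $C$ in that direction. As $\theta$ increases, $\lambda_\theta$ turns about east points, so its west half moves down. The points of $A$ therefore leave its lower side one at a time and never return. Stop at a generic slope at which the set $F$ of points of $A$ below it has size $\lfloor m/10\rfloor$. Raise this line slightly to obtain $\ell_0$. It has $k=k_0+1$ points of $C$ below it. It meets the convex hulls of both $A$ and $C$, so it passes above $o$.

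Each $f\in F$ leaves the lower side at a later slope. So the line of level $k_0$ through $f$ and a point of $C$ has fewer than $m/10$ points of $A$ below it.

\emph{The crossing family.} At most $m/25$ points of $A$ lie on more than $m/20$ exceptional lines. So at least $m/20$ points $f\in F$ do not. By~\eqref{low-eq}, each such $f$ has at least $K/2$ edges to $C_1$ whose level is in $[k_0,2K)$. Turn a line about $f$ from level $k_0$ to one of these edges. A point of $A$ changes sides only when the line is exceptional. So each of these edges has at most $m/10+m/20$ points of $A$ below its line.

There are at least $mK/40\ge\alpha_jn^2/200$ such edges. By Lemma~\ref{dense-lem}, they include a crossing family of size $s\ge\gamma_jn$ with at most $n/200\le m/50$ unstable points. The number of points in (a) is at most
\[
\frac m{10}+\frac{3m}{20}+\frac m{50}\ <\ \frac m3 .
\]
All of $C_2$ comes after $z^+$. So the number of points in (b) is at least
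\[
\frac m2-k-2K-\frac m{50}\ >\ \frac m3 .
\]
Finally $s/7-k\ge\gamma_jn(1/7-1/20)-1\ge9\eps n-1$, which gives (c).
\end{proof}

\section{Point Sets with Few Edge-Disjoint Plane Spanning Trees}
\label{upper-sec}

Our example is a bumpy wheel~\cite{S,OO} with three groups, in which the single central point is replaced by a cluster of linear size. We show that the whole cluster adds nothing to the number of trees. The counting of hull edges and nested chords follows~\cite{BHRW,OO}. The new ingredient is a fixed-point argument that forces two trees to share an edge.

Let $d\ge3$ and $m\ge13d$. Inscribe an equilateral triangle in a circle. Let $D$ be the vertex set of a very small regular $d$-gon at its center, in a generic orientation. Near the three corners of the triangle, place \emph{groups} $A$, $B$, $C$ of $m$ points each on the circle. Make the groups so tight that no line through two points of $D$ meets the convex hull of a group, and no line through two points of a group meets the convex hull of $D$. Let $P=A\cup B\cup C\cup D$, in general position.

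A \emph{spoke} is an edge between $D$ and a group. A \emph{chord} is an edge between two points on the circle. All of $D$ lies on one side of a chord. The points of $P$ on its other closed side form its \emph{arc}, which meets at most two groups. The \emph{length} of a chord is the size of its arc minus one. An \emph{ear} is a chord of length one, and there are $3m$ ears.

Let $T$ be a plane spanning tree. By the arcs of $T$ we mean the arcs of its chords. An interior point of an arc of $T$ has all its neighbors in that arc. A point of the circle on no arc of $T$ has a spoke in $T$. Two maximal arcs of $T$ share at most endpoints. The following is essentially in~\cite{OO}.

\begin{lemma}
\label{ear-lem}
Every arc of $T$ contains an ear of $T$. If it contains only one, then it contains chords of $T$ of all smaller lengths.
\end{lemma}

\begin{proof}
Use induction on the length. For a chord of length at least two, the maximal arcs properly inside its arc contain all its interior points. If there are two or more of them, we get two ears. If there is only one, then by connectivity it shares an endpoint with the chord, and so its length is exactly one less.
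\end{proof}

We say that $T$ \emph{fans} a group if every point of that group has a spoke in $T$.

\begin{lemma}
\label{fan-lem}
If some tree of a packing fans $C$, then fewer than $3d/2$ trees of the packing have all their spokes ending in $C$.
\end{lemma}

\begin{proof}
The sets $C$ and $D$ are mutually avoiding in the sense of~\cite{AEG}. So they can be linearly ordered in such a way that two spokes between them cross exactly when their endpoints are in opposite orders.

An edge within $D$ \emph{hides} a point $q\in D$ if it crosses the segments from $q$ to $C$. Call the edge \emph{clear} if it hides no point. In the order of $D$, the vertices alternate between the half of the circumcircle of $D$ that faces $C$ and the far half. An edge hides every far vertex that lies strictly between its endpoints in this order. So a clear edge joins two consecutive vertices or skips a single near vertex. Hence there are at most $3(d-1)/2$ clear edges.

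Let $R$ fan $C$, and let $T\ne R$ be a tree of the packing whose spokes all end in $C$. It suffices to show that $T$ has a clear edge. Suppose that every point of $D$ has a spoke in $T$. Choose a neighbor $\varphi(x)\in D$ in $R$ for each $x\in C$, and a neighbor $\psi(p)\in C$ in $T$ for each $p\in D$. Both trees are plane, so $\varphi$ and $\psi$ are nondecreasing. A nondecreasing map of a finite linear order to itself has a fixed point, so $\psi(\varphi(x))=x$ for some $x$. Then the edge $x\varphi(x)$ is in both trees, a contradiction.

So some point of $D$ has no spoke in $T$, and $T$ has an edge within $D$. Choose such an edge $uv$ with the fewest points of $D$ on the side of its line that does not contain $C$. Suppose $uv$ hides a point $q$. Then $q$ has no spoke in $T$, so it has an edge $qq'$ within $D$. Since $D$ is in convex position, $uv$ lies on one closed side of the line $qq'$. This is the side containing $C$, because $uv$ crosses the segments from $q$ to $C$. So $qq'$ has fewer points on its far side than $uv$, a contradiction. Thus $uv$ is clear.
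\end{proof}

\begin{theorem}
\label{upper-thm}
For every $n\ge200$ there is a set $P$ of $n$ points in the plane in general position such that $K(P)$ contains at most $39n/80+3/2$ edge-disjoint plane spanning trees.
\end{theorem}

\begin{proof}
Choose $d\equiv n\pmod3$ with $n/40-3<d\le n/40$, and let $m=(n-d)/3$. Then $d\ge3$ and $m\ge13d$. We show that the set above admits at most $3m/2=(n-d)/2$ trees. Suppose that a packing has $t>3m/2$ trees. Let $r_A,r_B,r_C$ be the numbers of trees that fan $A$, $B$, $C$. Each is at most $d$.

By Lemma~\ref{ear-lem}, a tree with $b$ ears has at most $b$ maximal arcs. So a tree with $b\le1$ ears fans at least $2-b$ groups. The sum of $b-2$ over all trees is at most $3m-2t<0$. Hence fewer than $r_A+r_B+r_C$ trees have three or more ears. In particular some group is fanned, and by symmetry we may assume $r_C>0$.

Call the first and the last point of $A$ and of $B$ along the circle the four \emph{corners}. Every tree with at most two ears is of one of three types.

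\emph{Type 1: it has a spoke at a corner.} There are $4d$ such spokes. A tree that fans $A$ uses at least two of them at $A$, and likewise for $B$. So at most $4d-r_A-r_B$ trees are of this type.

\emph{Type 2: it has no spoke at a corner, but has a spoke at another point of $A\cup B$.} Say this point is $a\in A$. Each corner lies on a maximal arc, and $a$ is not interior to any arc. So the two corners of $A$ lie on different maximal arcs. These are the only maximal arcs, and each contains exactly one ear. The arc through the corner next to $C$ cannot reach $B$. So the other arc contains all of $B$ and a point of $A$. By Lemma~\ref{ear-lem}, the tree has a chord of length exactly $m$ whose arc lies in $A\cup B$. There are only $m$ such chords, so at most $m$ trees are of this type.

\emph{Type 3: all its spokes end in $C$.} By Lemma~\ref{fan-lem}, fewer than $3d/2$ trees are of this type.

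Altogether,
\[
t\ <\ (r_A+r_B+r_C)+(4d-r_A-r_B)+m+\frac{3d}2\ \le\ m+\frac{13d}2\ \le\ \frac{3m}2 ,
\]
a contradiction.
\end{proof}

By Theorems~\ref{lower-thm} and~\ref{upper-thm}, the largest constant $\kappa$ such that $(\kappa-o(1))n$ plane spanning trees can always be packed satisfies $1/3<\kappa\le39/80$. Its value remains open.

\end{document}
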